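\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dS}{\mathsf{S}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf The Weak Bruhat Order and\\ Nearly Separable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent{\bf Abstract}
Wei proved that for a separable permutation $\pi$, the rank generating
functions of the weak order intervals $[\id,\pi]$ and $[\pi,w_0]$ have product
$[n]!$. We show that this identity holds for every permutation up to a factor
that depends only on its distance from separability. If $\pi$ becomes separable
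when $d$ letters are deleted, and both intervals are graded by distance from
$\pi$, then every coefficient of the product is at most $C^d$ times the
corresponding coefficient of $[n]!$. Here $C$ is an absolute constant, and the
bound is optimal up to the value of $C$. It comes from the same bound on every
fiber of the map $(u,v)\mapsto u^{-1}v$. Conversely, these fibers are bounded
on a permutation class only if $d$ is. We also treat the other Weyl groups.}

\vskip 5mm

\section{Introduction and Definitions}

We write a permutation $\pi\in\sn$ as a word in the letters $1,\dots,n$. An
\emph{inversion} of $\pi$ is a pair of letters that appear in decreasing order,
and $\ell(\pi)$ is the number of inversions. In the \emph{weak (Bruhat) order},
$u\le v$ means that every inversion of $u$ is an inversion of $v$. The least
element is $\id$ and the greatest is $w_0$. Put $\Lambda_\pi=[\id,\pi]$ and
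$V_\pi=[\pi,w_0]$. For a graded poset $P$, let $F(P,q)$ be its rank generating
function and $P^*$ its dual. Thus $F(\sn,q)=[n]!=[1][2]\cdots[n]$, where
$[i]=1+q+\cdots+q^{i-1}$.

A permutation is \emph{separable} if it contains neither of the patterns $2413$
and $3142$. Wei \cite{wei} proved Stanley's conjecture that
\begin{equation}\label{eq:wei}
F(\Lambda_\pi,q)\,F(V_\pi,q)=[n]!\qquad\text{for separable }\pi .
\end{equation}
For arbitrary $\pi$, let $d(\pi)$ be the least number of letters whose deletion
leaves a separable pattern. Our main result is the upper bound in
\begin{equation}\label{eq:main}
[n]!\ \preceq\ F(\Lambda_\pi^*,q)\,F(V_\pi,q)\ \preceq\ C^{\,d(\pi)}\,[n]!
\qquad\text{for all }\pi\in\sn ,
\end{equation}
where $\preceq$ compares polynomials coefficient by coefficient and
$C=2^{14}$. The factor $C^{d(\pi)}$ does not depend on $n$.

The case $d(\pi)=0$ of \eqref{eq:main} is \eqref{eq:wei}. Indeed, a monic
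integer polynomial dividing $[n]!$ is a product of cyclotomic polynomials other
than $q-1$, so it is palindromic and the star can be dropped. In general the
star is needed. For instance, if $\pi=2413$, then
$F(\Lambda_\pi,q)=F(V_\pi,q)=1+2q+q^2+q^3$. The product in \eqref{eq:main} is
$[4]!+q^3$, while the product in \eqref{eq:wei} is not comparable with $[4]!$.

We prove \eqref{eq:main} one permutation at a time. For $w\in\sn$, let
$$\mu_\pi(w)=\#\{(u,v)\in\Lambda_\pi\times V_\pi:\ u^{-1}v=w\}.$$
Since $\ell(u^{-1}v)=\ell(v)-\ell(u)$ when $u\le v$, we have
\begin{equation}\label{eq:fib}
F(\Lambda_\pi^*,q)\,F(V_\pi,q)=\sum_{w\in\sn}\mu_\pi(w)\,q^{\ell(w)} .
\end{equation}
Wei showed that $\mu_\pi$ is identically $1$ when $\pi$ is separable.
Theorem~\ref{main} says that $\mu_\pi(w)\le C^{d(\pi)}$ always.

Most of the earlier work concerns the lower bound. At $q=1$ it is an inequality
of Sidorenko \cite{sid} on linear extensions; see \cite{cpp} for an injective
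proof and \cite{cp} for a survey. Gaetz and Gao extended \eqref{eq:wei} to Weyl
groups \cite{gg1}. In \cite{gg2} they proved that $\mu_\pi(w)\ge1$ for all
$\pi,w\in\sn$, which gives the lower bound in \eqref{eq:main}, and that
$\mu_\pi$ is identically $1$ only for separable $\pi$. They recently proved both
statements for all finite Weyl groups \cite{gg3}. In the other direction,
Bollob\'as, Brightwell and Sidorenko \cite{bbs} used convex geometry to show
that
$$\rho(\pi):=\frac{|\Lambda_\pi|\,|V_\pi|}{n!}\le 1.571^{\,n}.$$
This is the closest earlier result, and at $q=1$ it is the better bound when
$d(\pi)$ is a sizable fraction of $n$. It does not, however, recover
\eqref{eq:wei} or improve when $\pi$ is close to separable. We know of no
earlier bound, even one exponential in $n$, for the coefficientwise ratio or
for $\mu_\pi(w)$.

The exponential dependence on $d(\pi)$ cannot be improved
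(Theorem~\ref{sharp}). The main theorem also has a converse: on a class of
permutations closed under taking patterns, $\mu$ is bounded if and only if $d$
is bounded (Theorem~\ref{converse}). Theorem~\ref{weyl} carries the upper bound
over to the other Weyl groups.

The proofs use the following language. Suppose that the letter $a$ precedes the
letter $b$ in $\pi$. If $a<b$, we say that $a$ is \emph{west} of $b$ and $b$ is
\emph{east} of $a$. If $a>b$, we say that $a$ is \emph{south} of $b$ and $b$ is
\emph{north} of $a$. The four directions are abbreviated $\dW,\dE,\dS,\dN$. A
\emph{point set} is a finite subset of $\mathbb{R}^2$ with no two points on a
horizontal or vertical line. A \emph{picture} is a bijection $f$ from a set of
letters of $\pi$ to a point set such that
\begin{itemize}
\item if $a$ is west of $b$, then $f(a)$ is to the left of $f(b)$;
\item if $a$ is south of $b$, then $f(a)$ is below $f(b)$.
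\end{itemize}
We borrow the name from \cite{zel}. The next lemma restates the description of
weak order intervals by linear extensions, due to Bj\"orner and Wachs
\cite{bw}.

\begin{lemma}\label{pic}
The number of pictures from $\{1,\dots,n\}$ to
$Y_w=\{(w(j),j):1\le j\le n\}$ is $\mu_\pi(w)$.
\end{lemma}

\begin{proof}
The bijections onto $Y_w$ are the maps $a\mapsto(u^{-1}(a),v^{-1}(a))$ with
$u^{-1}v=w$. The first condition on a picture says that $u\le\pi$, and the
second says that $v\ge\pi$.
\end{proof}

Every point set of size $n$ is equivalent to some $Y_w$ under increasing changes
of the two coordinates, so we may work with arbitrary point sets.

\section{Preliminary Results}

Call a set $X$ of letters separable if its pattern in $\pi$ is separable. A
nonempty separable set has a \emph{separating tree} \cite{bbl}. The nodes of this
binary tree are subsets of $X$, its root is $X$, and its leaves are the
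singletons. Every other node is the disjoint union of its two children, and the
first child lies entirely west, or entirely south, of the second. The letters of
a node are consecutive in $X$, both by position and by value.

\begin{lemma}[Wei]\label{unique}
There is exactly one picture from a separable set to a given point set of the
same size.
\end{lemma}

\begin{proof}
If the first child of the root has $k$ letters and lies west (south) of the
second, it must be sent to the $k$ leftmost (lowest) points. The two children
then impose no further conditions on each other, and we use induction.
\end{proof}

For an arbitrary set of letters we have an exponential bound. The method of
revealing a bijection in random order is familiar from Radhakrishnan's proof of
Br\'egman's theorem \cite{rad}; Palmer and P\'alv\"olgyi \cite{pp} use it in a
similar way for stable matchings.

\begin{proposition}\label{six}
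There are at most $6^k$ pictures from a set $X$ of $k$ letters to a given point
set $Y$.
\end{proposition}

\begin{proof}
Give the letters independent uniform times in $[0,1]$. In order of time, send
each letter $a$ to a uniformly chosen \emph{candidate}, that is, an unused point
satisfying the conditions between $a$ and the letters already placed. Stop if
there is none. For a picture $f$, let $c_f(a)$ be the number of candidates for
$a$ when the earlier letters have been placed according to $f$. Given the times,
the procedure produces $f$ with probability $\prod_a c_f(a)^{-1}$. By Jensen's
inequality,
$$\sum_f\exp\Bigl(-\sum_{a\in X}\mathbb{E}\log c_f(a)\Bigr)\le1 .$$
So it is enough to show that $\mathbb{E}\log c_f(a)\le\log6$ for fixed $f$ and
$a$.

Put the other letters in four lists, ordered by their images: those east of $a$
from left to right, those west of $a$ from right to left, those north of $a$
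from bottom to top, and those south of $a$ from top to bottom. If $b\neq a$ and
$f(b)$ is a candidate for $a$, then $b$ and all its predecessors in its list have
later times than $a$. Hence $c_f(a)\le1+G$, where $G$ is the total length of the
four maximal initial segments consisting of letters later than $a$. Extending
each list by infinitely many dummy letters with independent times can only
increase $G$. After this extension,
$$\Pr(G=j)=\int_0^1\binom{j+3}{3}t^4(1-t)^j\,dt=\frac{4}{(j+4)(j+5)},$$
so $\Pr(G\ge j)=4/(j+4)$. Using $\log(1+1/j)\le1/j$ for $j\ge3$, we get
$$\mathbb{E}\log(1+G)=\sum_{j\ge1}\frac{4\log(1+1/j)}{j+4}
\le\frac45\log2+\frac23\log\frac32+\frac{19}{20}<1.78<\log 6.$$
\end{proof}

If a set $D$ of $d$ letters has separable complement, these two results bound
$\mu_\pi(w)$ by $6^d$ times the number of possible sets $f(D)$. The obvious
bound on that number is $\binom nd$. The next two lemmas will remove the
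dependence on $n$.

Let $\omega$ be a word in $\dW,\dE,\dS,\dN$. To \emph{peel} a point set by
$\omega$, read $\omega$ from left to right and delete, respectively, the
leftmost, rightmost, lowest or highest remaining point. If $|Z|=|\omega|$, let
$A_\omega(Z)$ be the set of points of $Z$ deleted by a $\dW$ or an $\dS$. A point
$y\notin Z$ is \emph{exposed} with respect to $Z$ if one of the four quadrants
with apex $y$ contains no point of $Z$.

\begin{lemma}\label{exchange}
Let $Z\cup\{y,y'\}$ be a point set in which the distinct points $y$ and $y'$ are
exposed with respect to $Z$, and let $|\omega|=|Z|+1$. Let $H$ be the half-plane
to the right of a vertical line missing all the points. Then
$$\Delta=|A_\omega(Z\cup\{y\})\cap H|-|A_\omega(Z\cup\{y'\})\cap H|$$
satisfies $|\Delta|\le3$.
\end{lemma}

\begin{proof}
Run the two peelings side by side. As long as the remaining sets differ, they
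have the form $R\cup\{p\}$ and $R\cup\{p'\}$ with $R\subseteq Z$; at the start
$p=y$ and $p'=y'$. Let $\chi$ be the indicator function of $H$. A step that
deletes the same point from both sets contributes nothing to $\Delta$. The other
steps are of three kinds. We list what they contribute if their direction is
$\dW$ or $\dS$; otherwise they contribute nothing.
\begin{itemize}
\item A \emph{move of $p$}: the first peeling deletes $p$, and the second deletes
some $r\in R$, which leaves $R$ and becomes the new $p$. The contribution is
$\chi(p)-\chi(r)$.
\item A \emph{move of $p'$}, defined symmetrically. The contribution is
$\chi(r)-\chi(p')$.
\item The \emph{merge}: $p$ and $p'$ are deleted, and the peelings agree from then
on. The contribution is $\chi(p)-\chi(p')$.
\end{itemize}
By symmetry, assume that the first move, if there is one, is a move of $p$. We
divide the steps into three periods. The third period begins with the first step
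that is the merge, or before which $R$ fails to have points on both sides of the
line. Among the earlier steps, those preceding the first move of $p'$ form the
first period, and the rest form the second. We show that each period contributes
$-1$, $0$ or $1$.

This is clear for the third period if it begins with the merge. Otherwise $\chi$
has a constant value $c$ on $R$. The total contribution is then
$\alpha(\chi(p)-c)-\beta(\chi(p')-c)$ for some $\alpha,\beta\in\{0,1\}$, where
$p$ and $p'$ are taken at the start of the period. Since $\chi-c$ does not change
sign, this has absolute value at most $1$.

In the first two periods, label $p$ with the direction of its latest move. Just
before its first move, label it with the direction of that move. Do the same for
$p'$. A labeled point always lies beyond all of $R$ in the direction of its label.
Since $R$ has points on both sides of the line before each step, the label $\dE$
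occurs only when $\chi=1$, and $\dW$ only when $\chi=0$. Writing the value of
$\chi$ as a subscript on the label, we represent each labeled point by a token on
the hexagon whose vertices, in cyclic order, are
$$\dS_1,\quad \dE_1,\quad \dN_1,\quad \dN_0,\quad \dW_0,\quad \dS_0 .$$
Perform a move in two halves: first relabel the old point with the direction of
the move, and then replace it by $r$. The first half cannot turn a label into its
opposite, because $R\ne\varnothing$. So the token stays put or crosses an edge
whose ends have equal subscripts. In the second half it stays put or crosses one
of the edges $\dS_1\dS_0$, $\dN_1\dN_0$. The moves of $p$ contribute the net
number of crossings of its token from $\dS_1$ to $\dS_0$. The moves of $p'$
contribute the negative of the corresponding number.

In the first period $p'=y'$. The four edges whose ends have equal subscripts
correspond to the four quadrants, and we claim that the token of $p$ never
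crosses the edge corresponding to an empty quadrant of $y'$. Suppose, for
example, that the upper right quadrant of $y'$ misses $Z$ and that the label of
$p$ changes from $\dN$ to $\dE$; the other cases are symmetric. Then $p\in Z$,
and the second peeling deleted $p$ by an $\dN$ while $y'$ was present. So $p$ is
above $y'$, and hence to the left of $y'$. As $p$ is now to the right of all of
$R$, so is $y'$. The step is therefore the merge, a contradiction. Thus the token
walks on a path, and its net number of crossings of any edge is $-1$, $0$ or $1$.

In the second period the two labels are always different. Indeed, when one point
moves in some direction, the other is not deleted, so its label is not that
direction. The tokens therefore never meet. Number the vertices $0,\dots,5$ in
the order listed, and lift the two walks to integers $\theta,\theta'$ with
$0<\theta-\theta'<6$ at the start. These inequalities persist, because the tokens
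move one at a time and one edge at a time. The contribution of the period is the
decrease in $\lfloor\theta/6\rfloor-\lfloor\theta'/6\rfloor$, a quantity that is
always $0$ or $1$.
\end{proof}

Now let $Y$ be a point set with $|\omega|+k$ points. A subset $T$ of $Y$ is
\emph{outer} if each of its points is exposed with respect to $Y\setminus T$. We
call $y\in Y$ a \emph{lower right corner point} of $(Y,\omega)$ if it belongs to
some outer $k$-element set $T$ with the following property: when $Y\setminus T$
is peeled by $\omega$, the points deleted by $\dW$ or $\dS$ are to the left of
$y$, and those deleted by $\dE$ or $\dN$ are above $y$. Rotating the plane and
the four directions by multiples of $90^\circ$ gives three more kinds of corner
points.

\begin{lemma}\label{corner}
The pair $(Y,\omega)$ has at most $4k$ corner points of each kind.
\end{lemma}

\begin{proof}
If $U$ is a nonempty subset of an outer set $T$, then some $u\in U$ is exposed
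with respect to $(Y\setminus T)\cup(U\setminus\{u\})$. To find it, take a closed
quadrant that has its apex in $U$ and misses $Y\setminus T$, and let $u$ be the
point of $U$ in this quadrant that is horizontally farthest from the apex.

Let $T$ and $T'$ be outer $k$-element sets. By this observation we can write
$T'\setminus T=\{u_1,\dots,u_j\}$ and $T\setminus T'=\{v_1,\dots,v_j\}$ so that
$u_i$ is exposed with respect to $(Y\setminus T')\cup\{u_{i+1},\dots,u_j\}$, and
$v_i$ is exposed with respect to $(Y\setminus T)\cup\{v_1,\dots,v_{i-1}\}$. Pass
from $Y\setminus T$ to $Y\setminus T'$ by exchanging $u_i$ for $v_i$, for
$i=1,\dots,j$ in turn. Lemma~\ref{exchange} applies to each exchange, so
\begin{equation}\label{eq:3k}
|A_\omega(Y\setminus T')\cap H|\le|A_\omega(Y\setminus T)\cap H|+3k
\end{equation}
for every half-plane $H$ as in that lemma.

Suppose that there are lower right corner points. Let $y$ be the leftmost and
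$y'$ the highest, with outer sets $T$ and $T'$ as in the definition. Take the
boundary of $H$ just to the left of $y$. Then $A_\omega(Y\setminus T)\cap H$ is
empty. A lower right corner point outside $T'$ lies in $H$ and below $y'$, so it
belongs to $A_\omega(Y\setminus T')\cap H$. By \eqref{eq:3k} there are at most
$3k$ such points, and there are at most $k$ more in $T'$.
\end{proof}

\section{Main Results}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $C=2^{14}$. For all $n$ and all $\pi,w\in\sn$,
$$1\le\mu_\pi(w)\le\min\{C^{\,d(\pi)},\,6^n\}.$$
Consequently
$$[n]!\ \preceq\ F(\Lambda_\pi^*,q)\,F(V_\pi,q)\ \preceq\
\min\{C^{\,d(\pi)},\,6^n\}\,[n]! .$$
\end{theorem}

\begin{proof}
The lower bound on $\mu_\pi(w)$ is the surjectivity theorem of Gaetz and Gao
\cite{gg2}, the bound $6^n$ is Proposition~\ref{six}, and the last assertion
follows from \eqref{eq:fib}. It remains to prove $\mu_\pi(w)\le C^d$, where
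$d=d(\pi)$. By Lemma~\ref{unique} we may assume $d\ge1$. Fix a set $D$ of $d$
letters whose complement $X$ is separable, and a separating tree of $X$. We will
count the sets $f(D)$, where $f$ is a picture from $\{1,\dots,n\}$ to $Y_w$.

\medskip\noindent\textbf{(i) Dividing the tree into paths.}
For each $z\in D$, \emph{mark} the last letter of $X$ that precedes $z$ and the
largest letter of $X$ that is smaller than $z$, when they exist. If nothing has
been marked, mark any letter of $X$. The number $m$ of marked letters satisfies
$1\le m\le2d$.

If a node $B$ contains a marked letter, let $B^\circ$ be the smallest node
containing all the marked letters of $B$. Either $B^\circ$ is a marked leaf, or
both its children contain marked letters. Define the \emph{principal} nodes
recursively: the root is principal, and if $B$ is principal, so are the children
of $B^\circ$. There are $2m-1$ principal nodes.

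Let $B$ be principal, and let $B_1,\dots,B_s$ be the nodes that split off, in
this order, along the path from $B$ down to $B^\circ$. Each $B_i$ lies in a
single direction $\epsilon_i$ from all of
$B_{i+1}\cup\dots\cup B_s\cup B^\circ$. Put
$$\omega_B=\epsilon_1^{|B_1|}\cdots\epsilon_s^{|B_s|},$$
and call the union of the $B_i$ with $\epsilon_i=\epsilon$ the
\emph{$\epsilon$-arm} of $B$. Arms may be empty. The $\dW$- and $\dS$-arms
precede $B^\circ$, and the other two follow it. The $\dW$- and $\dN$-arms are
smaller than $B^\circ$, and the other two are larger. The marking gives the
following for every $z\in D$.
\begin{itemize}
\item[(P)] If the position of $z$ is between those of two letters of $B$, then
$z$ follows the $\dW$- and $\dS$-arms and precedes the $\dE$- and $\dN$-arms.
\item[(V)] If the value of $z$ is between two letters of $B$, then $z$ is larger
than the $\dW$- and $\dN$-arms and smaller than the $\dE$- and $\dS$-arms.
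\end{itemize}
Indeed, in each case the predecessor of $z$ in $X$, for the relevant order, is a
marked letter of $B$ and so lies in $B^\circ$.

\medskip\noindent\textbf{(ii) Distributing the points of $f(D)$.}
Given a picture $f$, we define for each principal node $B$ a set $Y_B$ with
$f(B)\subseteq Y_B\subseteq f(B\cup D)$, starting from $Y_X=Y_w$. The \emph{box}
of $B$ is the smallest closed axis-parallel rectangle containing $f(B)$. Let
$Y_B^\circ$ consist of the points of $Y_B$ in the box that are strictly to the
right of the image of the $\dW$-arm, to the left of that of the $\dE$-arm, above
that of the $\dS$-arm, and below that of the $\dN$-arm. Then
$f(B^\circ)\subseteq Y_B^\circ\subseteq f(B^\circ\cup D)$. Put
$$T_B=Y_B\setminus\bigl(Y_B^\circ\cup f(B\setminus B^\circ)\bigr)
\subseteq f(D).$$
Peeling $Y_B\setminus T_B$ by $\omega_B$ deletes $f(B_1),\dots,f(B_s)$ in turn
and leaves $Y_B^\circ$.

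If $B^\circ$ has children $B'$ and $B''$, a vertical or horizontal line, chosen
according to the type of the split, separates $f(B')$ from $f(B'')$. Put this
line just after $f(B')$, and use it to divide $Y_B^\circ$ into $Y_{B'}$ and
$Y_{B''}$. If instead $B^\circ=\{a\}$, put $U_a=Y_B^\circ\setminus\{f(a)\}$.

In this way $f(D)$ is the disjoint union of the $2m-1$ sets $T_B$ and the $m$
sets $U_a$. Their sizes form a weak composition of $d$ with $3m-1\le6d$ parts,
so there are at most $\binom{7d}{d}\le(7e)^d$ possibilities for these sizes. Fix
one. This also fixes all the sizes $|Y_B|$ and $|Y_B^\circ|$.

\medskip\noindent\textbf{(iii) Locating $T_B$.}
Let $k=|T_B|$ and $j=|Y_B^\circ|$. We claim that $T_B$ is contained in a set of
at most $36k$ points that is determined by $Y_B$ and does not otherwise depend on
$f$.

Let $y=f(z)\in T_B$. Suppose first that $y$ is outside the box. As the box
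contains $Y_B\setminus T_B$, the point $y$ is exposed with respect to that set.
It is also among the $k$ most extreme points of $Y_B$ in one of the four
directions.

Suppose next that $y$ is in the box. Then $z$ satisfies the hypothesis of exactly
one of (P) and (V). If it satisfied neither, it would lie in the same direction
from every letter of $B$, and $y$ would be outside the box. If it satisfied both,
$y$ would belong to $Y_B^\circ$. This leaves four cases, which differ by a
rotation of the directions. We treat the one in which (P) applies and $z$ is
larger than every letter of $B$. Then $z$ is east of the $\dW$- and $\dS$-arms
and south of the $\dE$- and $\dN$-arms. So $y$ is to the right of the images of
the former and below the images of the latter. Since $y\notin Y_B^\circ$, it must
be to the right of the image of some letter of the $\dE$-arm, or below the image
of some letter of the $\dS$-arm. Accordingly $y$ is to the right of all of
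$Y_B^\circ$, or below all of $Y_B^\circ$. In both cases its lower right quadrant
misses $Y_B\setminus T_B$.

We have shown that $T_B$ is outer in $Y_B$. It follows that the point $y$ of the
last paragraph is a lower right corner point of $(Y_B,\omega_B\dW^j)$ or of
$(Y_B,\omega_B\dN^j)$. By Lemma~\ref{corner}, each of the four cases accounts
for at most $8k$ points. With the $4k$ extreme points, this proves the claim.

\medskip\noindent\textbf{(iv) Counting.}
We recover $f(D)$ from the root downward. Given $Y_B$, there are at most
$\binom{36k}{k}\le(36e)^k$ choices for $T_B$. Peeling then determines
$Y_B^\circ$. If $B^\circ$ has children, the fixed sizes determine $Y_{B'}$ and
$Y_{B''}$. If $B^\circ=\{a\}$, there are $|U_a|+1\le(36e)^{|U_a|}$ choices for
$U_a$. Altogether $f(D)$ takes at most $(7e)^d(36e)^d$ values.

Given $f(D)$, the restriction $f|_X$ is unique by Lemma~\ref{unique}, and there
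are at most $6^d$ choices for $f|_D$ by Proposition~\ref{six}. By
Lemma~\ref{pic}, $\mu_\pi(w)\le(1512e^2)^d<2^{14d}$.
\end{proof}

\subsection{Sharpness of the Bounds}

Put $M(\pi)=\max_w\mu_\pi(w)$, and define $M$ for a set of letters through its
pattern. For $\sigma\in\mathfrak{S}_m$, the \emph{wrap} of $\sigma$ is the
permutation
$$\widehat\sigma=2,\ m+4,\ \sigma(1)+2,\ \dots,\ \sigma(m)+2,\ 1,\ m+3 .$$
To \emph{inflate} a letter is to replace it by a block of letters that are
consecutive in position and in value.

\begin{lemma}\label{constr}
\begin{itemize}
\item[(a)] Let $I$ and $J$ be sets of letters. If all of $I$ precedes all of $J$,
or if all of $I$ is smaller than all of $J$, then $M(I\cup J)\ge M(I)M(J)$.
\item[(b)] $M(\widehat\sigma)\ge2M(\sigma)$.
\item[(c)] If $\pi$ is obtained from $2413$ by inflating every letter to a
monotone block of size $k$, then $M(\pi)\ge k+1$.
\end{itemize}
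\end{lemma}

\begin{proof}
(a) Place a point set for $I$ to the left of one for $J$, and below it in the
first case, above it in the second. Any two pictures then combine into a picture.

(b) For $\pi=w=25314$, the pairs $(\id,\pi)$ and $(\pi,w_0)$ give two pictures,
and both send $3$ to $(3,3)$. Replace this point by a small copy of a point set
attaining $M(\sigma)$.

(c) Take small clusters $Q_1,Q_2,Q_3,Q_4$ of $k$ points each, near $(2,1)$,
$(5,2)$, $(4,5)$, $(1,4)$ respectively. For $0\le j\le k$, assign to the block of
\begin{itemize}
\item[] $2$: the $j$ lowest points of $Q_4$ and the $k-j$ leftmost of $Q_1$;
\item[] $4$: the $j$ rightmost points of $Q_1$ and the $k-j$ lowest of $Q_2$;
\item[] $3$: the $j$ highest points of $Q_2$ and the $k-j$ rightmost of $Q_3$;
\item[] $1$: the $j$ leftmost points of $Q_3$ and the $k-j$ highest of $Q_4$.
\end{itemize}
All the conditions between different blocks hold, and Lemma~\ref{unique}
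completes each of these $k+1$ assignments to a picture.
\end{proof}

\begin{theorem}\label{sharp}
For each $d\ge1$, as $\pi$ ranges over the permutations with $d(\pi)=d$,
$$\sup M(\pi)\ge3^d,\qquad \sup\rho(\pi)\ge2^d,\qquad \inf\rho(\pi)=1 .$$
\end{theorem}

Thus, already at $q=1$, neither side of \eqref{eq:main} can be improved as a
function of $d(\pi)$, apart from the value of $C$. Note also that the bound of
\cite{bbs} becomes false if $n$ is simply replaced by $d(\pi)$.

\begin{proof}
Under direct sums of permutations, $d$ is additive, $\rho$ is multiplicative, and
$M$ is supermultiplicative by Lemma~\ref{constr}(a). Also $\rho\ge1$. So it is
enough to treat $d=1$.

The permutation $\pi=2613475$ has $d(\pi)=1$ (delete the $6$). The three pairs
$$(1234567,\,2641735),\quad(1236475,\,2761534),\quad(2613475,\,6732514)$$
lie in $\Lambda_\pi\times V_\pi$ and satisfy $u^{-1}v=2641735$. Hence
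$M(\pi)\ge3$.

Next, inflate the letters of $24153$, from left to right, to increasing blocks
$A,\{z\},B,A',B'$ of sizes $r,1,s,r,s$. Call the result $\pi$, so that
$n=2r+2s+1$. Deleting $z$ leaves a separable permutation $\sigma$, and
$|\Lambda_\sigma||V_\sigma|=(n-1)!$. Therefore $\rho(\pi)=E_1E_2/n$, where $E_1$
is the average number of ways to insert $z$ into an element of $\Lambda_\sigma$
and obtain an element of $\Lambda_\pi$, and $E_2$ is defined likewise for
$V_\sigma$ and $V_\pi$. An element of $\Lambda_\sigma$ is a shuffle of $A$ and
$B$ followed by a shuffle of $A'$ and $B'$, and $z$ must go after $A$ and before
$A'$. Thus $E_1=1+2s/(r+1)$. An element of $V_\sigma$ is any word in which $A$
precedes $B$ and $A'$ precedes $B'$, and $z$ must go before $B\cup B'$. As
$s\to\infty$, $E_2$ tends to the expected number $t_r$ of tosses of a fair coin
needed for one face to appear $r+1$ times. So $\rho(\pi)\to t_r/(r+1)$, and this
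tends to $2$ as $r\to\infty$ by the law of large numbers.

Finally, let $\pi$ be the wrap of $\id\in\mathfrak{S}_m$, so that $d(\pi)=1$. The
elements of $\Lambda_\pi$ arise from $2,3,\dots,m+3$ by inserting $1$ somewhere
before $m+3$, and $m+4$ somewhere after $2$. There are
$(m+2)^2+(m+1)=m^2+5m+5$ of them, and the same count applies to $V_\pi$. Hence
$$\rho(\pi)=1+\frac1{(m+1)(m+2)(m+3)(m+4)}\longrightarrow1 .\qedhere$$
\end{proof}

\subsection{A Converse for Permutation Classes}

A \emph{permutation class} is a set of permutations closed under taking patterns.

\begin{theorem}\label{converse}
The numbers $\mu_\pi(w)$ are bounded as $\pi$ ranges over a permutation class if
and only if $d(\pi)$ is bounded on that class.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{main}. For the other, fix $k\ge1$. We show that if
$d(\pi)$ is large enough, then some pattern of $\pi$ has $M\ge k+1$.

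Deleting a maximal family of disjoint copies of $2413$ and $3142$ leaves a
separable pattern, so such a family has at least $d(\pi)/4$ members. The eight
symmetries of the diagram of a permutation preserve $M$, since each permutes the
four directions as a symmetry of the plane does. We may therefore assume that
$\pi$ has many disjoint copies $\alpha_i\beta_i\gamma_i\delta_i$ of $2413$; here
$\gamma_i<\alpha_i<\delta_i<\beta_i$. By Ramsey's theorem we can select $4k$ of
them so that, for $i<j$, the relative positions and values of the eight letters
of copies $i$ and $j$ do not depend on $i$ and $j$. In particular, each of the
four sequences is monotone in position and in value.

The pattern $2413$ is defined by six comparisons: of position for the pairs
$\alpha\beta$, $\beta\gamma$, $\gamma\delta$, and of value for the pairs
$\gamma\alpha$, $\alpha\delta$, $\delta\beta$. For each of these pairs $xy$, the
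comparison holds between $x_i$ and $y_j$ when $i=j$, and by transitivity it
cannot fail both for $i<j$ and for $i>j$. So it holds always, or exactly when
$i\le j$, or exactly when $i\ge j$. Draw no arrow, an arrow $x\to y$, or an arrow
$y\to x$, respectively. An arrow means that the two sequences alternate in the
relevant order. There are four cases.

\medskip\noindent\textbf{(i)} All three position pairs, or all three value pairs,
carry arrows. Then the four sequences alternate in that order, so the copies
occupy disjoint ranges of positions or of values. By Lemma~\ref{constr}(a) and
(c), their union has $M\ge2^{4k}$. We assume from now on that this case does not
occur.

\medskip\noindent\textbf{(ii)} The arrows form no directed cycle. Order the four
sequences so that all arrows point forward. Keep the indices $1,\dots,k$ in the
first, $k+1,\dots,2k$ in the second, and so on. All six comparisons now hold
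between whole blocks, and Lemma~\ref{constr}(c) gives $M\ge k+1$.

\medskip\noindent\textbf{(iii)} There is a directed triangle. A quarter turn
permutes the four points of the diagram of $2413$ cyclically, and reversing the
indices reverses the arrows. So we may assume
$\alpha\to\beta\to\gamma\to\alpha$. These letters then appear in the order
$\alpha_1\beta_1\gamma_1\alpha_2\beta_2\gamma_2\cdots$, and
$\alpha_1<\alpha_2<\cdots$. One of $\alpha\delta$ and $\delta\beta$ has no arrow,
so every $\alpha_i$ is smaller than every $\beta_j$. Hence the words
$\alpha_i\beta_i\gamma_i\alpha_{i+1}$, for odd $i$, are copies of $2413$ in
disjoint ranges of positions. Their union has $M\ge2^{2k}$.

\medskip\noindent\textbf{(iv)} There is a directed $4$-cycle. As (i) does not
occur, this cycle is $\alpha\to\beta\to\delta\to\gamma\to\alpha$ up to reversal,
and $\beta\gamma$ and $\alpha\delta$ have no arrows. The letters then appear in
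the order
$\alpha_1\beta_1\alpha_2\beta_2\cdots\gamma_2\delta_2\gamma_1\delta_1$, and
$$\gamma_1<\alpha_1<\gamma_2<\alpha_2<\cdots<\delta_2<\beta_2<\delta_1<\beta_1.$$
This is $2413$ wrapped $4k-1$ times, so $M\ge2^{4k}$ by Lemma~\ref{constr}(b)
and (c).
\end{proof}

\subsection{Other Weyl Groups}

The definitions of $\Lambda_\pi$, $V_\pi$ and $\mu_\pi$, and equation
\eqref{eq:fib}, make sense in the right weak order of any finite Weyl group $W$.
For a signed permutation $\pi$, let $d(\pi)$ be the value of $d$ on the word
$\pi(-n)\cdots\pi(-1)\pi(1)\cdots\pi(n)$.

\begin{theorem}\label{weyl}
There is an absolute constant $K$ such that $\mu_\pi(w)\le C^{d(\pi)}$ in type
$B_n$, and $\mu_\pi(w)\le K^{d(\pi)+1}$ in type $D_n$. For every element $\pi$ of
a finite Weyl group $W$ of rank $r$,
$$F(W,q)\ \preceq\ F(\Lambda_\pi^*,q)\,F(V_\pi,q)\ \preceq\ K^r\,F(W,q).$$
\end{theorem}

\begin{proof}
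In type $B_n$, the weak order is containment of inversions of the words of length
$2n$, so Theorem~\ref{main} applies directly.

In type $D_n$ the pairs $\{a,-a\}$ do not count as inversions. A pair $(u,v)$
counted by $\mu_\pi(w)$ thus gives a bijection $f$ with $f(-a)=-f(a)$ that
satisfies the conditions on a picture, except perhaps for such pairs. If
$a\ne b$ are east of $-a$ and $-b$ respectively, then $a$ is east of $-b$, so the
first coordinates of $f(a)$ and $f(b)$ have positive sum. Hence at most one
west--east condition fails, and likewise at most one south--north condition.

Choose $D=-D$ of size $h\le2d(\pi)$ with separable complement $X$. Specifying the
failing pairs in $D$ and their images, we see that there are at most
$(1+h^2)^26^h$ choices for $f|_D$ when $f(D)$ is given. So we may assume
$X\ne\varnothing$. By symmetry, $X$ splits into three parts $A,X',-A$ with
$A\neq\varnothing$, arranged from west to east or from south to north. If
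$X'\ne\varnothing$, then no condition between $A$ and $-A$ fails, by
transitivity, and we continue with $X'$. This gives a separating tree in which a
condition can fail only at one node, whose children have the form $A$ and $-A$.
There, a failure interchanges the two middle points of $f(A\cup-A)$ in the
relevant coordinate. So $f(X)$ leaves at most two choices for $f|_X$.

Now repeat the proof of Theorem~\ref{main}, marking in addition one letter of $A$
and one of $-A$. Then $A\cup-A=B^\circ$ for a principal node $B$, and only the
division of $Y_B^\circ$ has to change. We can take $Y_A$ to consist of the first
$|Y_A|-1$ points of $Y_B^\circ$ and one of the next $h+2$. With at most $2h+2$
marks there are at most $2^{7h+5}$ choices of sizes. Hence
$$\mu_\pi(w)\le 2^{7h+5}(36e)^h(h+2)\cdot2\,(1+h^2)^26^h\le K^{d(\pi)+1}$$
for a suitable $K$.

Finally, $d(\pi)\le2n$, there are finitely many exceptional types, and $\mu$ is
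multiplicative over irreducible factors. After enlarging $K$ we have
$\mu_\pi(w)\le K^r$ in every finite Weyl group. The bound $\mu_\pi(w)\ge1$ is
\cite[Thm.~1.3]{gg3}, and \eqref{eq:fib} completes the proof.
\end{proof}

Some questions remain. We have not determined the best constant in the bound
$\mu_\pi(w)\le C^{d(\pi)}$, which lies between $3$ and $2^{14}$. Is it $3$?
Theorem~\ref{converse} passes to a pattern of $\pi$. Does $M(\pi)$ itself tend to
infinity with $d(\pi)$? It would also be interesting to describe the permutation
classes on which $\rho$ is bounded.

\end{document}
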